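\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ow}{\overline{\omega}}
\newcommand{\ee}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{birch}{Birch's theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Sign conditions for connectivity of the negative set\\
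of generalized polynomials,\\ with a Descartes rule for hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feliu and Telek asked for sharp bounds on the number of connected components of the subset of the positive orthant where a polynomial with real exponents is negative, in terms of the exponents and the signs of the coefficients. We settle the case of the bound one: in every dimension, we characterize the signed supports for which this set is connected for all coefficients. Only sufficient conditions were known. We also determine the sharp bound for a large class of supports, defined by separating convex quadrics, which includes the supports of all multi-affine polynomials. The conditions can be checked by linear and semidefinite programming. No criterion in terms of the oriented matroid of the signed support alone exists.
\end{abstract}

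\section{Introduction}

Many qualitative questions in the sciences come down to the sign of a single polynomial on the positive orthant. In geometric programming, such a sign defines the feasible set. In the theory of chemical reaction networks, it decides whether several steady states can coexist. Often the monomials and the signs of their coefficients are known, while the magnitudes are not. One then wants conclusions that hold for all magnitudes.

In one variable, Descartes' rule of signs provides such conclusions. For instance, the set where a polynomial is negative is connected for all magnitudes exactly when no positive coefficient lies between two negative ones. We prove the corresponding statement in any number of variables. Earlier work is reviewed in Subsection~\ref{subsec:earlier}, and a sharp bound on the number of components is stated in Subsection~\ref{subsec:descartes}.

\subsection{Statement of the main theorem}

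We write $\RR_+$ for the strictly positive reals.

\begin{definition}
A \emph{signed support} is a finite set $A\subseteq\RR^n$ together with a partition into nonempty sets $A_+$ and $A_-$. We put $\sigma_a=\pm1$ for $a\in A_\pm$. For $\kappa\in\RR_+^A$, the associated \emph{generalized polynomial}, or signomial, is
\[
f_\kappa=P_\kappa-Q_\kappa,\qquad
P_\kappa(x)=\sum_{a\in A_+}\kappa_a x^a,\qquad
Q_\kappa(x)=\sum_{b\in A_-}\kappa_b x^b .
\]
Its \emph{negative components} are the connected components of $\{x\in\RR^n_+\mid f_\kappa(x)<0\}$.
\end{definition}

Let $\Delta=\conv(A)$ be the Newton polytope, and let $\Delta_+=\conv(A_+)$. We assume $\dim\Delta=n$, which can be achieved by a monomial change of variables and division by a monomial. Faces are nonempty, and $\Delta$ counts as a face of itself.

The answer depends on whether $\Delta$ has a vertex in $A_-$. If it does, we need a graph and a notion of separation.

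\begin{definition}
The \emph{visibility graph} has vertex set $A_-\setminus\Delta_+$. Two vertices $b,b'$ are adjacent if the segment $[b,b']$ does not meet $\Delta_+$. We denote the number of connected components of this graph by $\nu(A)$.
\end{definition}

\begin{definition}\label{def:face}
Let $F$ be a face of $\Delta$.
\begin{enumerate}[(i)]
\item $F$ is \emph{covered} if every affine function that vanishes on $F$ and is nonnegative on $A_+$ is also nonnegative on $A_-$.
\item A \emph{separating quadric} for $F$ is a nonzero convex polynomial $q$ of degree at most two on $\aff(F)$ with $q\le0$ on $A_+\cap F$ and $q\ge0$ on $A_-\cap F$.
\item $W_F$ is the set of all $z\in\RR^A$ with $\sigma_az_a>0$ for $a\in F$ and $z_a=0$ for $a\notin F$, such that every affine function $\ell$ satisfies
\[
\sum_{a}z_a\,\ell(a)=0,\qquad\text{and}\qquad
\sum_a z_a\,\ell(a)^2>0\ \text{ unless $\ell$ is constant on $F$.}
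\]
\end{enumerate}
\end{definition}

The face $\Delta$ is always covered. The convex cone $W_F$ consists of the coefficient vectors with a nondegenerate local minimum of value zero at $(1,\dots,1)$, in the variables belonging to $F$.

If all vertices of $\Delta$ lie in $A_+$, then every negative exponent is an average of positive ones. In this case we need to know how these averages overlap.

\begin{definition}\label{def:cluster}
Assume $\Delta=\Delta_+$. The \emph{representations} of $b\in A_-$ form the polytope
\[
R(b)=\Big\{p\in\RR^{A_+}\ \Big|\ p\ge0,\ \sum_a p_a=1,\ \sum_a p_a\,a=b\Big\}.
\]
Let $\cC\subseteq\RR^A$ be the polyhedral cone generated by the vectors $p-e_b$ with $b\in A_-$ and $p\in R(b)$, where $e_b$ is a unit vector. For \emph{heights} $\omega\in\RR^{A_+}$, put $\ow(b)=\min_{p\in R(b)}p\cdot\omega$.
\begin{enumerate}[(i)]
\item The \emph{carrier} $T_\omega(b)\subseteq A_+$ is the union of the supports of all $p$ that attain this minimum. For $S\subseteq A_-$, we put $T_\omega(S)=\bigcup_{b\in S}T_\omega(b)$.
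\item A nonempty set $S\subseteq A_-$ is \emph{$\omega$-connected} if the graph on $S$ that joins points with intersecting carriers is connected. A maximal $\omega$-connected set is an \emph{$\omega$-cluster}.
\item A set $S\subseteq A_-$ is \emph{$\omega$-flat} if some affine function $\ell$ satisfies $\ell\le\omega$ on $A_+$ and $\ell=\ow$ on $S$.
\end{enumerate}
\end{definition}

Thus $S$ is $\omega$-flat if it lies in one cell of the regular subdivision of $\Delta$ induced by $\omega$; see~\cite{DRS}.

\begin{theorem}\label{thm:main}
Let $A$ be a signed support, and consider the statement
\begin{itemize}
\item[(con)] $f_\kappa$ has at most one negative component, for all $\kappa\in\RR^A_+$.
\end{itemize}
If $\Delta$ has a vertex in $A_-$, then (con) is equivalent to the conjunction of
\begin{itemize}
\item[(vis)] the visibility graph is connected, and
\item[(sep)] every covered face of $\Delta$ has a separating quadric.
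\end{itemize}
If all vertices of $\Delta$ lie in $A_+$, then (con) is equivalent to the conjunction of
\begin{itemize}
\item[(cel)] for all $\omega\in\RR^{A_+}$, every union of at most two $\omega$-clusters is $\omega$-flat, and
\item[(bar)] $W_F\subseteq\cC$ for every face $F$ of $\Delta$.
\end{itemize}
\end{theorem}

No genericity is assumed. For supports in general position, the criterion becomes very short (Corollary~\ref{cor:generic}). The quadratic conditions cannot be replaced by conditions on the order type: two signed supports with the same oriented matroid may differ with respect to (con) (Example~\ref{ex:simplex}).

\subsection{Earlier work and motivation from reaction networks}\label{subsec:earlier}

Feliu and Telek~\cite[Problem~1.1]{FT} posed the problem of bounding the number of negative components sharply in terms of the signed support. They proved (con) when there is only one negative exponent, when a hyperplane weakly separates $A_+$ from $A_-$ and does not contain all of $A_-$, and when $A_-$ lies in a simplex and $A_+$ in the opposite cones at its vertices. They also obtained the bound two from a pair of parallel hyperplanes enclosing $A_+$. Telek~\cite{Telek} added further sufficient conditions, among them the case of one positive exponent for $n\ge2$. He also gave reductions to faces and a recursive algorithm that can certify connectivity. Deng, Rojas, and Telek~\cite{DRT} studied the isotopy types that occur for a given signed support, mainly with $n+3$ exponents. To our knowledge, no necessary and sufficient condition for (con) was available for $n\ge2$.

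These works were motivated in part by reaction networks. Under suitable hypotheses, the parameter region where a network has several steady states is connected if the negative set of an associated polynomial is connected~\cite{TF}. Kaihnsa and Telek~\cite{KT} applied this to phosphorylation networks with any number of sites. Theorem~\ref{thm:main} determines exactly when the signed support suffices to establish connectivity of such a negative set.

\subsection{A Descartes rule for hypersurfaces}\label{subsec:descartes}

Fewnomial theory bounds the number of components of a hypersurface in terms of the numbers of variables and monomials, without using the signs~\cite{Khovanskii,BHT}. Bounds that use the signs have been developed mainly for square systems of equations: first for the case of at most one positive solution~\cite{CGS,MFRCSD}, then for circuits~\cite{BD,BDF}, and recently for general supports~\cite{Bihan}.

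For a single generalized polynomial, we distinguish two kinds of components. A negative component $U$ is \emph{deep} if $\inf_U P_\kappa/Q_\kappa=0$, and \emph{shallow} otherwise.

\begin{theorem}\label{thm:descartes}
Let $A$ be a signed support. Then $f_\kappa$ has at most $\nu(A)$ deep components, with equality for some $\kappa$. Moreover, the following statements are equivalent:
\begin{itemize}
\item[(deep)] All negative components of $f_\kappa$ are deep, for all $\kappa\in\RR_+^A$.
\item[(hes)] $W_F=\emptyset$ for every covered face $F$ of $\Delta$.
\item[(sep)] Every covered face of $\Delta$ has a separating quadric.
\end{itemize}
If they hold, then the maximal number of negative components of $f_\kappa$ is exactly $\nu(A)$.
\end{theorem}

Condition (sep) holds, for example, if some closed ellipsoid contains $A_+$ and has no point of $A_-$ in its interior. We do not determine the sharp bound for supports that satisfy neither (con) nor (sep). Example~\ref{ex:many} shows that it can be arbitrarily large with only two variables and two negative terms.

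\paragraph{Outline of the paper.}
Section~\ref{sec:proofs} contains the proofs. We count the deep components, relate shallow components to the cones $W_F$, and then treat Newton polytopes with positive vertices. In Section~\ref{sec:app}, we specialize to multi-affine and to generic supports, and we give examples. Section~\ref{sec:algo} explains how to verify the conditions.

\section{Sign conditions for connectivity}\label{sec:proofs}

Several standard ideas enter the proofs. The correspondence between singular points and affine dependencies of $A$ underlies the Horn--Kapranov parametrization~\cite{Kapranov}. Absorbing the monomials of a point into the parameters, which we do for Hessians, is done for Jacobians in~\cite{MFRCSD}. The principle that connected sublevel sets force nondegenerate local minima to be global is familiar from the theory of tight immersions~\cite{Kuiper}. In Subsection~\ref{subsec:cells}, we degenerate coefficients as in Viro's method~\cite{Viro}.

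\subsection{Notation}

We work in logarithmic coordinates. For $z\in\RR^A$ and an affine function $\ell$, let
\[
E_z(\ell)=\sum_{a\in A}z_a\,\ee^{\ell(a)} .
\]
For $u\in\RR^n$, we write $E_z(u)$ for the value at $\ell(a)=a\cdot u$, and we put $N(z)=\{u\mid E_z(u)<0\}$. Adding a constant to $\ell$ does not change the sign of $E_z(\ell)$. Translating $A$ does not change $N(z)$.

We call $z$ \emph{signed} if $\sigma_az_a\ge0$ for all $a$, and \emph{strictly signed} if all these inequalities are strict. Via $x_i=\ee^{u_i}$, the functions $f_\kappa$ are the $E_z$ with $z$ strictly signed. We regard $P_\kappa$ and $Q_\kappa$ as functions of $u$ as well.

For a face $F$, let $z_F$ agree with $z$ on $A\cap F$ and vanish elsewhere. Let $L_F$ be the linear space parallel to $F$, and let $\pi_F$ be the orthogonal projection onto $L_F$. If $0\in F$ and $z\in W_F$, then $E_z(u)$ depends only on $\pi_F(u)$. On $L_F$, it has value zero, gradient zero, and positive definite Hessian at the origin. Hence there is a closed ball $D\subseteq L_F$ about the origin with $E_z>0$ on $D\setminus\{0\}$. Decreasing one negative entry of $z$ slightly, we obtain a signed vector $z'$ with the same support such that
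\begin{equation}\label{eq:pit}
E_{z'}<E_z,\qquad E_{z'}(0)<0,\qquad E_{z'}>0\ \text{ on }\partial D .
\end{equation}

\subsection{Deep components}

\begin{proposition}\label{pro:deep}
For all $\kappa$, there are at most $\nu(A)$ deep components, and there is at least one if $\nu(A)\ge1$. For some $\kappa$, there are exactly $\nu(A)$.
\end{proposition}

\begin{proof}
For $b\in A_-$, consider the open convex sets
\[
C_b=\{u\mid b\cdot u>a\cdot u\text{ for all }a\in A_+\},\qquad
N_b=\{u\mid P_\kappa(u)\,\ee^{-b\cdot u}<\kappa_b\}.
\]
By hyperplane separation, $C_b\ne\emptyset$ if and only if $b\notin\Delta_+$. Likewise, $C_b\cap C_{b'}\neq\emptyset$ if and only if $[b,b']\cap\Delta_+=\emptyset$. If $u\in C_b$, then $tu\in N_b$ for large $t$, and $P_\kappa/Q_\kappa\to0$ along this ray. So for each vertex $b$ of the visibility graph, $N_b$ is nonempty and lies in a deep component. Adjacent vertices give the same component.

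Conversely, $Q_\kappa/P_\kappa$ is unbounded on a deep component $U$. The ratios $\ee^{b\cdot u}/P_\kappa(u)$ with $b\in\Delta_+$ are bounded on $\RR^n$. Thus $U$ meets some $N_b$ with $b\notin\Delta_+$, and the upper bound follows.

Finally, take $\kappa=1$ on $A_+$ and $\kappa=1/|A_-|$ on $A_-$. Then $N_b\subseteq C_b$, and the negative set lies in $\bigcup_bC_b$. This union has $\nu(A)$ components, each of which contains a deep component.
\end{proof}

\subsection{Shallow components}

We first record a theorem of the alternative.

\begin{lemma}\label{lem:alt}
A face $F$ has a separating quadric if and only if $W_F=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $q$ is a separating quadric and $z\in W_F$. Write $q=\ell_0+\sum_{i\ge1}\ell_i^2$ with affine functions $\ell_i$. Then
\[
0\ \ge\ \sum_az_a\,q(a)\ =\ \sum_{i\ge1}\sum_a z_a\,\ell_i(a)^2\ \ge\ 0 .
\]
So $q$ is affine on $\aff(F)$ and vanishes on $A\cap F$. Hence $q=0$, a contradiction.

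Conversely, let $W_F=\emptyset$. Consider two nonempty convex cones of linear functionals on the polynomials of degree at most two on $\aff(F)$. The first consists of the functionals $q\mapsto\sum_{a\in A\cap F}z_aq(a)$ with all $\sigma_az_a>0$. The second consists of those that vanish on affine functions and are positive on squares of nonconstant affine functions. The two cones are disjoint, so some $q\neq0$ is nonpositive on the first and nonnegative on the second. The former property gives $\sigma_aq(a)\le0$ on $A\cap F$. The latter says that the quadratic part of $q$ pairs nonnegatively with all positive definite matrices, so $q$ is convex.
\end{proof}

Negative components can be unbounded, so we compactify $\RR^n$ by the moment map. Fix $\kappa$. For a face $F$, put
\[
Z_F(u)=\sum_{a\in A\cap F}\kappa_a\ee^{a\cdot u},\qquad
\mu_F(u)=\frac1{Z_F(u)}\sum_{a\in A\cap F}\kappa_a\ee^{a\cdot u}\,a .
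\]
We use the following classical result; see \cite[Theorem~2.6]{CGS} and \cite[Theorem~2.2]{PSV} for real exponents.

\begin{birch}
The map $\mu_F$ sends $L_F$ diffeomorphically onto the relative interior of $F$. For $a\in A$, define $\beta_a\colon\Delta\to[0,1]$ by $\beta_a(\mu_F(u))=\kappa_a\ee^{a\cdot u}/Z_F(u)$ if $a\in F$, and $\beta_a(\mu_F(u))=0$ otherwise. Then $\beta_a$ is continuous.
\end{birch}

Note that $\sum_a\beta_a(y)=1$ and $\sum_a\beta_a(y)\,a=y$ for all $y\in\Delta$.

\begin{definition}
A strictly signed vector $z$ is \emph{minimal at} a face $F$ if $z_F\in W_F$ and the following holds: whenever affine functions $\ell_k$ vanish on $F$ and satisfy $\ell_k(a)\to-\infty$ for all $a\in A\setminus F$, we have $E_z(\ell_k)\ge0$ for all large $k$.
\end{definition}

\begin{lemma}\label{lem:min}
If $f_\kappa$ has a shallow component, then some vector $z$ is minimal at some face $F$. If the component is bounded in the coordinates $u$, one can take $F=\Delta$. If $f_\kappa$ has two shallow components, then there is a vector $z$, minimal at some face, with $N(z)\neq\emptyset$.
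\end{lemma}

\begin{proof}
The continuous function $\varphi=\sum_a\sigma_a\beta_a$ on $\Delta$ satisfies $\varphi\circ\mu_\Delta=(P_\kappa-Q_\kappa)/(P_\kappa+Q_\kappa)$. Let $U$ be a shallow component, and let $\hat U$ be the component of $\{\varphi<0\}$ that contains $\mu_\Delta(U)$. It is open in $\Delta$. As $\Delta$ is convex, the part of $\hat U$ in the interior of $\Delta$ is connected and dense in $\hat U$. This part therefore equals $\mu_\Delta(U)$. In particular, distinct components $U$ give disjoint sets $\hat U$.

For $v\in\RR^n$, let $m_U(v)$ be the minimum of $\varphi(y)+v\cdot y$ over the closure of $\hat U$. Since $U$ is shallow, $-1<m_U(0)<0$. Also, $\varphi$ vanishes at the points of this closure that are not in $\hat U$. So for all small $v$, the minimizers lie in $\hat U$, and
\begin{equation}\label{eq:small}
|v\cdot a-m_U(v)|<1\qquad\text{for all }a\in A .
\end{equation}
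By Sard's theorem, for almost all $v$, the restriction of $\varphi(y)+v\cdot y$ to the relative interior of each positive-dimensional face has only nondegenerate critical points.

Fix a small $v$ with this property, and a minimizer $y^*=\mu_F(u^*)$. Put
\[
c_a=\sigma_a+v\cdot a-m_U(v),\qquad z_a=c_a\kappa_a\ee^{a\cdot u^*},\qquad
\psi(y)=\sum_ac_a\beta_a(y)=\varphi(y)+v\cdot y-m_U(v).
\]
The vector $z$ is strictly signed by \eqref{eq:small}. The function $\psi$ vanishes at $y^*$ and is nonnegative on a neighborhood of $y^*$ in $\Delta$. Furthermore,
\begin{equation}\label{eq:psi}
\psi(\mu_F(u^*+u))=\frac{E_{z_F}(u)}{Z_F(u^*+u)},\qquad
\psi(\mu_\Delta(u^*+u))=\frac{E_{z}(u)}{Z_\Delta(u^*+u)} .
\end{equation}
The first identity gives $E_{z_F}(0)=0$, so $F$ is not a vertex. It also shows that the origin is a nondegenerate local minimum of $E_{z_F}$ on $L_F$. That is, $z_F\in W_F$. If $\ell_k$ is a sequence as in the definition, with linear parts $u_k$, then $\mu_\Delta(u^*+u_k)\to y^*$. By the second identity, $z$ is minimal at $F$. If $U$ is bounded, then $\hat U$ lies in the interior of $\Delta$, and so $F=\Delta$.

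Now let $U'$ be a second shallow component. The functions $m_U$ and $m_{U'}$ are concave, hence differentiable almost everywhere. At a point of differentiability, the gradient equals the minimizer. For small $v$, the two gradients therefore lie in the disjoint sets $\hat U$ and $\hat U'$. So $m_U\ne m_{U'}$ on a nonempty open set of small vectors $v$, and we choose $v$ in this set. After exchanging $U$ and $U'$ if necessary, $m_U(v)>m_{U'}(v)$. Then $\psi$ is negative somewhere on $\Delta$, hence somewhere in its interior. By \eqref{eq:psi}, $N(z)\neq\emptyset$.
\end{proof}

\begin{proposition}\label{pro:shallow}
The following statements are equivalent:
\begin{enumerate}[(i)]
\item $f_\kappa$ has a shallow component for some $\kappa$.
\item $W_F\neq\emptyset$ for some covered face $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i). By Lemma~\ref{lem:min}, some $z$ is minimal at a face $F$. We show that $F$ is covered. Otherwise, some affine function $w$ vanishes on $F$, is nonnegative on $A_+$, and is negative at a point of $A_-$. Let $w'$ be affine, zero on $F$, and positive on $A\setminus F$. Let $s_0>0$ be the least number with $w+s_0w'\ge0$ on $A$. This function is positive on $A_+\setminus F$ and vanishes at a point of $A_-\setminus F$. So for $s$ slightly larger than $s_0$, the function $w_s=w+sw'$ is positive on $A\setminus F$ and attains its minimum over this set only at points of $A_-$. Then
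\[
E_z(-kw_s)=\sum_{a\notin F}z_a\ee^{-kw_s(a)}<0
\]
for large $k$, contradicting minimality.

Assume (ii), and translate $A$ so that $0\in F$. Take $z\in W_F$, and take $D$ and $z'$ as in \eqref{eq:pit}. Choose $\gamma>0$ with $E_{z'}\ge2\gamma$ on $\partial D$. Put
\[
G_\pm(u)=\sum_{a\in A_\pm\setminus F}\ee^{a\cdot u},\qquad
K=\Big\{u\ \Big|\ \pi_F(u)\in D,\ G_+(u)\le2\gamma+\max_D|E_{z'}|\Big\}.
\]
Since $F$ is covered, Farkas' lemma gives $A_-\subseteq L_F+\cone(A_+\setminus F)$. Hence $G_-$ is bounded on $K$, and we choose $\ve>0$ with $\ve G_-\le\gamma$ on $K$. The function
\[
f=E_{z'}+G_+-\ve G_-
\]
has strictly signed coefficients, and $f\ge\gamma$ on $\partial K$. There are points $u\in L_F^\perp$ at which $G_+(u)$ is arbitrarily small. They lie in $K$ and satisfy $f(u)\le E_{z'}(0)+G_+(u)<0$. So $K$ contains a negative component of $f$. On $K$, the negative terms of $f$ are bounded, and the terms with exponents in $A_+\cap F$ are bounded away from zero. This component is therefore shallow.
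\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descartes}]
Combine Propositions~\ref{pro:deep} and~\ref{pro:shallow} with Lemma~\ref{lem:alt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\Delta$ has a vertex in $A_-$]
Here $\nu(A)\ge1$, so every $f_\kappa$ has a deep component. Thus (con) holds if and only if there is never a second deep component and never a shallow one. By Theorem~\ref{thm:descartes}, these two requirements are (vis) and (sep).
\end{proof}

For $F=\Delta$, the set $K$ in the proof of Proposition~\ref{pro:shallow} is a ball. A bounded component is shallow, so Lemmas~\ref{lem:alt} and~\ref{lem:min} also yield the following.

\begin{corollary}
Some $f_\kappa$ has a negative component with compact closure in $\RR^n_+$ if and only if $\Delta$ has no separating quadric.
\end{corollary}

\subsection{Clusters and cells}\label{subsec:cells}

For the rest of this section, assume $\Delta=\Delta_+$. Then $\ee^{b\cdot u}\le\max_{a\in A_+}\ee^{a\cdot u}$ for all $b\in A_-$, so every negative component is shallow. The same inequality lets us set coefficients to zero.

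\begin{lemma}\label{lem:weak}
If (con) holds, then $N(z)$ has at most one component for every signed $z$.
\end{lemma}

\begin{proof}
Let $z^0$ equal $1$ on $A_+$ and $-1/|A_-|$ on $A_-$. Then $E_{z^0}\ge0$. For $\delta>0$, the vector $z+\delta z^0$ is strictly signed, and $N(z+\delta z^0)\subseteq N(z)$. Any two points of $N(z)$ lie in the connected set $N(z+\delta z^0)$ when $\delta$ is small.
\end{proof}

We will use three facts from linear programming. First, if $\ell\le\omega$ on $A_+$, then $\ell(b)\le\ow(b)$, with equality if and only if $\ell=\omega$ on $T_\omega(b)$. Second, every singleton is $\omega$-flat, by duality. Third, if $B\subseteq A_-$ is not $\omega$-flat, then
\begin{equation}\label{eq:gap}
\gamma(B):=\min\Big\{\sum_{b\in B}\big(\ow(b)-\ell(b)\big)\ \Big|\ \ell\le\omega\text{ on }A_+\Big\}>0 .
\end{equation}

\begin{proposition}\label{pro:cel}
Statement (con) implies (cel).
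\end{proposition}

\begin{proof}
Fix $\omega$. For $t>0$ and an affine function $\ell$, write
\[
y_a=\ee^{\ell(a)-t\omega_a}\quad(a\in A_+),\qquad
y_b=\ee^{\ell(b)-t\ow(b)}\quad(b\in A_-),\qquad
Y=\sum_{a\in A_+}y_a .
\]
A linear combination of these quantities is a function $E_z(\ell)$. When examining its sign, we normalize the constant term of $\ell$ so that $\max_{a\in A_+}y_a=1$. Then $1\le Y\le|A_+|$ and $\ell/t\le\omega$. By \eqref{eq:gap},
\begin{equation}\label{eq:prod}
\prod_{b\in B}y_b\le\ee^{-t\gamma(B)}\qquad\text{if $B$ is not $\omega$-flat.}
\end{equation}

Let $S$ be $\omega$-connected, and put $T=T_\omega(S)$. For $b\in S$, choose a minimizing representation $p^b$ with support $T_\omega(b)$. Then $y_b=\prod_ay_a^{p^b_a}$. By the inequality of arithmetic and geometric means, the function
\[
\sum_{b\in S}\Big(\sum_ap^b_ay_a-\prod_ay_a^{p^b_a}\Big)
\]
of $(y_a)_{a\in T}\ge0$ is nonnegative. Since $S$ is $\omega$-connected, it vanishes only at constant vectors. For $\eta>0$, put
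\[
g_S=\sum_{b\in S}\Big(\sum_ap^b_ay_a-y_b\Big)-\eta\sum_{a\in T}y_a .
\]
By homogeneity and compactness, we can choose $\eta$ so small, independently of $t$, that $g_S$ has signed coefficients and $g_S<0$ implies $\max_Ty\le2\min_Ty$. We have
\[
-\eta\,|T|\max\nolimits_Ty\ \le\ g_S\ \le\ |S|\max\nolimits_Ty ,
\]
and $g_S=-\eta|T|$ if $y=1$ on $T$. Consequently, for $\delta>0$ and $0<\theta\le1$,
\begin{equation}\label{eq:trap}
\theta g_S+\delta Y<0\quad\Longrightarrow\quad
y_b\ge\min\nolimits_Ty>\frac{\delta}{2\eta|T|}\quad\text{for all }b\in S .
\end{equation}

\emph{Step 1: every $\omega$-connected set is $\omega$-flat.} Such a set can be built up one point at a time through $\omega$-connected sets. So let $S$ be $\omega$-connected and $\omega$-flat, and suppose that $B=S\cup\{b\}$ is not $\omega$-flat. Choose $\delta>0$ with $2\delta|A_+|<\eta$, and put
\[
h_1=g_S+\delta Y,\qquad h_2=\delta Y-\ee^{t\gamma(B)/2}\,y_b .
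\]
If $h_2<0$, then $y_b>\delta\ee^{-t\gamma(B)/2}$. By \eqref{eq:prod} and \eqref{eq:trap}, the open sets $\{h_1<0\}$ and $\{h_2<0\}$ are disjoint for large $t$. They cover $\{h_1+h_2<0\}$.

Let $\ell_1$ and $\ell_2$ witness the flatness of $S$ and of $\{b\}$. At $\ell=t\ell_1$, both $h_1$ and $h_1+h_2$ are negative. At $\ell=t\ell_2$, both $h_2$ and $h_1+h_2$ are negative for large $t$. Hence $\{h_1+h_2<0\}$ is disconnected, contradicting Lemma~\ref{lem:weak}.

\emph{Step 2: two clusters.} Let $S_1,S_2$ be $\omega$-connected sets such that $T_1=T_\omega(S_1)$ and $T_2=T_\omega(S_2)$ are disjoint. Suppose that $B=S_1\cup S_2$ is not $\omega$-flat. Let $\ell_1$ witness the flatness of $S_1$.

Increase $\omega$ on $T_2$ by a small constant $\ve>0$. For $b\in B$, the minimizing vertices of $R(b)$ do not change, so neither do the carriers. The set $B$ remains non-flat if $\ve|B|<\gamma(B)$, since a witness $\ell$ for the new heights would make $\ell-\ve$ violate \eqref{eq:gap} for the old ones. From now on we use the new heights. Then $\ell_1$ still witnesses the flatness of $S_1$, and $\ell_1<\omega$ on $T_2$. By Step~1, some $\ell_2$ witnesses the flatness of $S_2$.

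Take one $\eta$ that works for both $S_1$ and $S_2$. Choose $0<\theta\le1$ and $\delta>0$ with $\theta|S_1|<\eta/2$ and $2\delta|A_+|<\theta\eta/2$, and put
\[
h_1=\theta g_{S_1}+\delta Y,\qquad h_2=g_{S_2}+\delta Y .
\]
By \eqref{eq:prod} and \eqref{eq:trap}, the sets $\{h_1<0\}$ and $\{h_2<0\}$ are disjoint for large $t$. At $\ell=t\ell_2$, both $h_2$ and $h_1+h_2$ are negative. At $\ell=t\ell_1$, we have $g_{S_2}\to0$ as $t\to\infty$, so both $h_1$ and $h_1+h_2$ are negative for large $t$. This again contradicts Lemma~\ref{lem:weak}.
\end{proof}

\subsection{From local to global minima}

If $z\in\cC$, then $E_z\ge0$ by the inequality of arithmetic and geometric means. We need two more facts about $\cC$.

\begin{lemma}\label{lem:dual}
A signed vector $z$ lies in $\cC$ if and only if
\[
\sum_{a\in A_+}z_a\,\omega_a+\sum_{b\in A_-}z_b\,\ow(b)\ge0\qquad\text{for all }\omega\in\RR^{A_+}.
\]
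\end{lemma}

\begin{proof}
We have $z\in\cC$ if and only if $(z_a)_{a\in A_+}$ lies in the polytope $\sum_b|z_b|\,R(b)$. The minimum of $\omega$ on this polytope is $\sum_b|z_b|\,\ow(b)$. The claim follows by hyperplane separation.
\end{proof}

\begin{lemma}\label{lem:face}
Let $F$ be a face with $\emptyset\neq W_F\subseteq\cC$, and let $\omega$ vanish on $A_+\cap F$. Then $A_-\cap F$ is $\omega$-connected, and $T_\omega(A_-\cap F)=A_+\cap F$.
\end{lemma}

\begin{proof}
The set $A_-\cap F$ is nonempty because $W_F$ is. For $b$ in this set, all representations are supported in $F$, and all are minimizing. Let $S$ be a maximal $\omega$-connected subset of $A_-\cap F$, and let $\chi$ be the indicator vector of $S\cup T_\omega(S)$. Then $\chi\cdot(p-e_b)=0$ for all $b\in A_-\cap F$ and $p\in R(b)$. Since $W_F\subseteq\cC$, it follows that $\chi$ is orthogonal to $W_F$.

Now $W_F$ is a nonempty open subset of the space of affine dependencies of $A\cap F$. Hence $\chi$ agrees on $A\cap F$ with an affine function $\ell$. For $z\in W_F$, we get $\sum_az_a\ell(a)^2=\sum_az_a\ell(a)=0$. So $\ell$ is constant on $F$, that is, $S\cup T_\omega(S)=A\cap F$.
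\end{proof}

The next proposition is the key step. Its function $\Phi$ is dual to the nonnegativity certificates based on arithmetic and geometric means in \cite{CS,IdW,MCW}. Exactness of these certificates was proved in \cite{FFT} for so-called nonseparable supports, which are also defined through subdivisions of $A_+$. Here we need a version that is local at a face.

\begin{proposition}\label{pro:key}
Assume (cel), and suppose that one of the following holds:
\begin{enumerate}[(i)]
\item $F=\emptyset$, the vector $z$ is signed, and $E_z\ge0$;
\item $F$ is a proper face with $W_F\subseteq\cC$, and $z$ is minimal at $F$.
\end{enumerate}
Put $V=A_+\setminus F$. Then $R_V(b)=\{p\in R(b)\mid\supp(p)\subseteq V\}$ is nonempty for each $b\in A_-\setminus F$. Moreover, for all nonnegative $y\in\RR^V$,
\[
\Phi(y):=\sum_{a\in V}z_ay_a+\sum_{b\in A_-\setminus F}z_b\,m_b(y)\ \ge\ 0,
\qquad\text{where } m_b(y)=\min_{p\in R_V(b)}\prod_{a\in\supp(p)}y_a^{p_a}.
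\]
\end{proposition}

\begin{proof}
For $b\in A_-\setminus F$, let $\theta_b\in(0,1]$ be the maximum of $\sum_{a\in V}p_a$ over $R(b)$. Given $\tilde y\in\RR_+^V$ and an integer $k$, define heights $\omega^k$ by
\[
\omega^k_a=0\quad(a\in A_+\cap F),\qquad \omega^k_a=\log\tilde y_a-k\quad(a\in V).
\]
Then $\overline{\omega^k}(b)=-\theta_bk+O(1)$.

Suppose that $S\subseteq A_-\setminus F$ is $\omega^k$-connected for all large $k$. By (cel) and Lemma~\ref{lem:face}, the set $S\cup(A_-\cap F)$ is $\omega^k$-flat. A witness $\ell_k$ vanishes on $A_+\cap F$, hence on $F$. It tends to $-\infty$ on $A\setminus F$, since $\ell_k\le\omega^k$ on $A_+$. The terms of $E_z(\ell_k)$ with exponents in $F$ add up to zero. Dropping the negative terms outside $F\cup S$, we obtain in both cases, for large $k$,
\begin{equation}\label{eq:test}
0\ \le\ E_z(\ell_k)\ \le\ \ee^{-k}\sum_{a\in V}z_a\tilde y_a+\sum_{b\in S}z_b\exp\big(\overline{\omega^k}(b)\big).
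\end{equation}

In case (i), clearly $\theta_b=1$. In case (ii), we have $z_b<0$, so \eqref{eq:test} with $S=\{b\}$ forces $\theta_b=1$. Thus $R_V(b)\neq\emptyset$. The minimum defining $m_b$ is attained at a vertex of $R_V(b)$. Therefore $\Phi$ is continuous and homogeneous of degree one.

Suppose that $\Phi$ takes a negative value. Among its minimizers on the standard simplex of $\RR^V$, choose $y$ with largest Euclidean norm. Let $S=\{b\in A_-\setminus F\mid m_b(y)>0\}$. This set is nonempty because $\Phi(y)<0$. For $b\in S$, all elements of $R_V(b)$ are supported in $\supp(y)$. Let $T(b)$ be the union of the supports of those that attain $m_b(y)$.

We claim that the intersection graph of the sets $T(b)$, $b\in S$, is connected. Otherwise, we can write $y=y^1+y^2$, where $y^1,y^2$ are nonzero with disjoint supports and each $T(b)$ lies in one of the two supports. Let $(t_1,t_2)$ be close to $(1,1)$. If $T(b)\subseteq\supp(y^i)$, then the minimizing vertices of $R_V(b)$ do not change, and
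\[
m_b(t_1y^1+t_2y^2)=t_i\,m_b(y).
\]
For $b\notin S$, the value of $m_b$ remains zero. So $\Phi$ is affine on a segment in the simplex with midpoint $y$, and hence constant on it. One endpoint has larger norm than $y$. This contradiction proves the claim.

Let $\tilde y$ arise from $y$ by replacing the zero entries with $\delta>0$. For $b\in S$ and large $k$, the vertices of $R(b)$ that minimize $\omega^k$ lie in $R_V(b)$. Hence $T_{\omega^k}(b)=T(b)$ and $\overline{\omega^k}(b)=\log m_b(y)-k$. In particular, $S$ is $\omega^k$-connected, and \eqref{eq:test} gives
\[
0\le\Phi(y)+\delta\sum_{a\in V}z_a .
\]
For small $\delta$, this contradicts $\Phi(y)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when all vertices of $\Delta$ lie in $A_+$]
Assume (con). Then (cel) holds by Proposition~\ref{pro:cel}. To prove (bar), let $z\in W_F$, and translate $A$ so that $0\in F$.

We first show $E_z\ge0$. Take $D$ and $z'$ as in \eqref{eq:pit}. If $E_z(u)<0$, then $\pi_F(u)\notin D$. The points $0$ and $u$ would then lie in different components of $N(z')$, contradicting Lemma~\ref{lem:weak}.

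By case (i) of Proposition~\ref{pro:key}, for all $\omega$ and all $t\ge0$,
\[
0\le\Phi\big((\ee^{t\omega_a})_a\big)=\sum_{a\in A_+}z_a\ee^{t\omega_a}+\sum_{b\in A_-}z_b\,\ee^{t\ow(b)},
\]
with equality at $t=0$. The right derivative at $t=0$ is therefore nonnegative. By Lemma~\ref{lem:dual}, $z\in\cC$.

Conversely, assume (cel) and (bar), and suppose that some $f_\kappa$ has two negative components. Both are shallow. By Lemma~\ref{lem:min}, some $z$ with $N(z)\neq\emptyset$ is minimal at a face $F$. By (bar), $z_F\in\cC$, and so $E_{z_F}\ge0$. In particular, $F\ne\Delta$. For $y=(\ee^{a\cdot u})_{a\in V}$, we have $m_b(y)=\ee^{b\cdot u}$. Case (ii) of Proposition~\ref{pro:key} now gives
\[
E_z(u)=E_{z_F}(u)+\Phi(y)\ge0
\]
for all $u$, a contradiction.
\end{proof}

\section{Applications}\label{sec:app}

We first treat two classes of supports for which the conditions simplify. We then show by examples why the theorems take the form they do.

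\subsection{Ellipsoids and multi-affine polynomials}

A vertex of $\Delta$ always has a separating quadric, namely a constant. So (sep) holds if there is a convex polynomial $q$ of degree at most two on $\RR^n$, with $q\le0$ on $A_+$ and $q\ge0$ on $A_-$, that does not vanish identically on any covered face of positive dimension. The last requirement is automatic if $q$ is strictly convex.

\begin{corollary}\label{cor:ellipsoid}
Suppose that a closed ellipsoid contains $A_+$ and has no point of $A_-$ in its interior. Then the maximal number of negative components of $f_\kappa$ is $\nu(A)$. In particular, this holds for every signed support $A\subseteq\{0,1\}^n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:descartes}. For the last statement, use $q(y)=\sum_iy_i(y_i-1)$.
\end{proof}

\begin{example}[Jacobian determinants]
Let $M\in\RR^{n\times r}$ and $B\in\RR^{r\times n}$. Consider the power-law system $\dot x=M\lambda(x)$, where $\lambda_j(x)$ is a positive multiple of the monomial given by the $j$th row of $B$. Its Jacobian determinant has the sign of
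\[
\det(M\diag(\lambda)B)=\sum_{|J|=n}\det(M_J)\det(B_J)\prod_{j\in J}\lambda_j ,
\]
where $M_J$ and $B_J$ are the square submatrices indexed by $J$. The right-hand side of the system is injective for all rate constants exactly when this polynomial is nonzero and has coefficients of one sign only~\cite{CGS,MFRCSD}. If both signs occur, Corollary~\ref{cor:ellipsoid} applies. The vectors $\lambda\in\RR^r_+$ of reaction rates with negative determinant then form at most $\nu(A)$ regions, where $A$ is the signed support of the polynomial above.
\end{example}

\begin{remark}
Degenerate quadrics recover known bounds. Let $\ell$ be affine, with $\ell\le0$ on $A_+$, $\ell\ge0$ on $A_-$, and $\ell(b_0)>0$ for some $b_0\in A_-$. A face on which $\ell$ vanishes is not covered, and $b_0$ is adjacent to all other vertices of the visibility graph. This gives the bound one of \cite[Theorem~3.6]{FT}. In the same way, $q=(\ell-\alpha)(\ell-\beta)$ gives the bound two of \cite[Theorem~3.8]{FT}. If $A_+=\{a\}$, then $q(y)=|y-a|^2$ establishes (sep), and the visibility graph is connected for $n\ge2$; this case is due to Telek~\cite{Telek}.
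\end{remark}

\subsection{Supports in general position}

\begin{corollary}\label{cor:generic}
Assume that any $n+1$ points of $A$ are affinely independent. Then (con) holds if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $\nu(A)=1$, and $\Delta$ has a separating quadric.
\item $A_-\subseteq\Delta_+$, and every $n$-simplex with vertices in $A_+$ contains either all or none of the points of $A_-$.
\end{enumerate}
\end{corollary}

\begin{proof}
The points of $A$ on a proper face $F$ are affinely independent, so $W_F=\emptyset$. By Lemma~\ref{lem:alt}, this settles the case $\Delta\neq\Delta_+$.

Let $\Delta=\Delta_+$. By general position, every representation of a point of $A_-$ has at least $n+1$ nonzero entries. Assume (cel), and let $b$ lie in the $n$-simplex with vertex set $\tau\subseteq A_+$. Take $\omega=0$ on $\tau$ and $\omega=1$ elsewhere. Then $T_\omega(b)=\tau$. For $b'\in A_-$, a witness for the flatness of $\{b,b'\}$ must be the zero function. So $\ow(b')=0$, that is, $b'\in\conv(\tau)$.

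Conversely, assume (ii), and fix $\omega$ and $b\in A_-$. Let $\ell$ witness the flatness of $\{b\}$. Then $\ell=\omega$ on the vertices of a simplex that contains $b$, and hence contains $A_-$. So $\ell=\ow$ on $A_-$, which gives (cel). For $z\in W_F$, the sum in Lemma~\ref{lem:dual} equals $\sum_{a\in A_+}z_a(\omega_a-\ell(a))\ge0$, which gives (bar).
\end{proof}

\subsection{Limits of combinatorial rules}

\begin{example}[The oriented matroid does not decide connectivity]\label{ex:simplex}
Identify $\RR^4$ with the hyperplane $y_1+\dots+y_5=1$ in $\RR^5$, and let $c=\frac15(1,\dots,1)$. For $\frac23<\rho<\frac32$, let
\[
A_+=\{e_1,\dots,e_5\},\qquad A_-=\{b_1,\dots,b_5\},\qquad b_i=c-\rho\,(e_i-c).
\]
Up to sign, the maximal minors of this configuration are $1$ and the minors of the matrix with columns $b_i$. The principal minors of size $k$ equal $(-\rho)^{k-1}\big(\frac k5(1+\rho)-\rho\big)$. The others equal $0$ or $\pm\frac15(1+\rho)\rho^{k-1}$. All have constant sign on the given interval, so the oriented matroid does not depend on $\rho$.

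On the segment $[b_i,b_j]$, we have $y_i+y_j=(2-3\rho)/5<0$. Hence the visibility graph is complete. For $\rho\ge1$, the ball circumscribed about $A_+$ satisfies the hypothesis of Corollary~\ref{cor:ellipsoid}, and (con) holds. For $\rho<1$, every affine function $\ell$ satisfies $\sum_a\sigma_a\ell(a)=0$ and
\[
\sum_a\sigma_a\ell(a)^2=(1-\rho^2)\sum_{i=1}^5\big(\ell(e_i)-\ell(c)\big)^2 .
\]
So $\sigma\in W_\Delta$, and (con) fails.
\end{example}

\begin{example}[Condition (cel) does not imply (bar)]
Keep the notation above, with $\frac23<\rho<1$. In $\RR^4\times\RR^5$, take the positive exponents $(e_i,0)$ and $(b_i,\pm e_i)$, and the negative exponents $(b_i,0)$. For $i\ne j$, the face on which $y_i+y_j$ is minimal is a tetrahedron. Its only positive exponents are the vertices $(b_i,\pm e_i)$ and $(b_j,\pm e_j)$. So the carrier of $(b_i,0)$ is always $\{(b_i,\pm e_i)\}$, all clusters are singletons, and (cel) holds.

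The vector $z$ that equals $1$ on the positive exponents and $-3$ on the negative ones lies in $W_\Delta$. It does not lie in $\cC$, because no representation uses the points $(e_i,0)$.
\end{example}

\begin{example}[Two negative terms and many components]\label{ex:many}
For $k\ge2$, weights $w_j>0$, and distinct reals $t_j$, consider
\[
f(x_1,x_2)=x_1^{k-1}\sum_{j=1}^kw_j\,x_2^{t_j}+(k-1)\,x_1^{-1}-k-k\,x_2 .
\]
Minimizing over $x_1$ shows that the negative set projects onto $\{x_2=\ee^s\mid h(s)<0\}$, where
\[
h(s)=\sum_{j=1}^kw_j\,\ee^{t_js}-(1+\ee^s)^k .
\]
Start with the weights and nodes of the $k$-point Gaussian quadrature for the measure with mass $\binom ki$ at $i=0,\dots,k$. Then $h(s)=-\gamma s^{2k}+O(s^{2k+1})$ with $\gamma>0$.

The first $2k$ Taylor coefficients of $h$ are local coordinates for $(w,t)$, because their Jacobian is a scaled confluent Vandermonde matrix. For small $\ve>0$, we can therefore perturb $(w,t)$ so that these coefficients agree with those of $-\gamma\prod_{j=1}^{2k}(s-j\ve)$. As $\ve\to0$,
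\[
\ve^{-2k}h(\ve s)\longrightarrow-\gamma\prod_{j=1}^{2k}(s-j)
\]
locally uniformly. So $f$ has at least $k+1$ negative components for small $\ve$.
\end{example}

\section{Algorithmic verification of the conditions}\label{sec:algo}

Assume that the exponents are rational. Each vertex and each edge of the visibility graph is decided by one linear program. By Farkas' lemma, whether a face is covered is decided by one linear program per negative exponent.

For a face $F$, let $H(z)$ be the restriction to $L_F$ of the quadratic form $u\mapsto\sum_az_a(a\cdot u)^2$. Since $W_F$ is a cone, it is nonempty if and only if the semidefinite system
\begin{equation}\label{eq:sdp}
\sigma_az_a\ge1\quad(a\in A\cap F),\qquad
\sum_az_a=0,\qquad \sum_az_a\,a=0,\qquad H(z)\succeq I
\end{equation}
has a solution $z\in\RR^{A\cap F}$. By Lemma~\ref{lem:alt}, this decides (sep). For a support in general position with a negative vertex, (con) is thus decided by $O(|A_-|^2)$ linear programs and a single semidefinite feasibility problem.

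The cone $\cC$ is generated by the vectors $p-e_b$ with $p$ a vertex of $R(b)$. It is therefore described by finitely many inequalities $h\cdot z\ge0$. Condition (bar) holds if and only if, for each face and each such $h$, the system \eqref{eq:sdp} together with $h\cdot z\le-1$ is infeasible.

For (cel), note that carriers and flatness depend only on the collection of sets $\{a\in A_+\mid\ell(a)=\omega_a\}$ with $\ell\le\omega$. This collection is the regular subdivision induced by $\omega$. There are finitely many regular subdivisions, and they can be enumerated~\cite{DRS}.

The numbers of faces and of subdivisions can be exponential, so we make no claim of polynomial running time. However, the number and the dimensions of the programs are bounded in terms of $|A|$ alone, whatever the degree. For real exponents, all four conditions are first-order statements about the ordered field $\RR$. Hence, for fixed $n$, $|A_+|$, and $|A_-|$, the supports satisfying (con) form a semialgebraic set, although the definition of (con) involves the exponential function.

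\end{document}
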